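\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ndb}{\mathbb{N}}

\begin{document}
\title[The metric characterization of unital operator spaces]{A short
proof of the metric characterization of unital operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Blecher--Neal characterization of unital
operator spaces, and of the matching characterizations of isometries
and coisometries.  The required embedding is an explicit compression.
No ternary or injective envelopes, or $C^*$-modules, are needed.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of a theorem of Blecher and Neal
\cite[Theorem 1.1]{BN}, which recognizes the identity of an operator
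space from the matrix norms alone.  Recall that if $u$ is an element
of an operator space $X$, then $(X,u)$ is called a {\em unital
operator space} when some linear complete isometry $T : X \to B(K)$,
with $K$ a Hilbert space, takes $u$ to $I_K$.  Put
$u_n = u \otimes I_n \in M_n(X)$.

\begin{theorem}[Blecher--Neal] \label{main}
Let $X$ be an operator space and let $u \in X$.  For $(X,u)$ to be a
unital operator space it is necessary and sufficient that
$$\Vert [\, u_n \;\; x \,] \Vert = \sqrt{2} \qquad \text{and} \qquad
\left\Vert \begin{bmatrix} u_n \\ x \end{bmatrix} \right\Vert
= \sqrt{2}$$
whenever $n \in \Ndb$, $x \in M_n(X)$ and $\Vert x \Vert = 1$.
\end{theorem}

We call these the {\em row condition} and the {\em column condition}.
The proof in \cite[Section 2]{BN} first treats ternary rings of
operators, using a theorem on isometric $C^*$-module maps.  It then
places $X$ in Hamana's ternary envelope \cite{Ham}, and carries the
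hypothesis from $X$ to the envelope by the `essential' property of the
latter, which comes from the theory of injective envelopes.  The later
variants in \cite[Section 3]{BN2} rest on the same argument, and the
real case \cite[Theorem 2.2]{B} is deduced from the complex one.
Huang and Ng \cite{HN} have a different characterization, which needs
no envelopes, but whose hypothesis is that unital complete
contractions already norm every matrix over $X$.  Producing such maps
is the whole difficulty in Theorem \ref{main}.

Instead of enlarging $X$, we shrink the Hilbert space.  Represent $X$
so that all matrices over $X$ attain their norms, and compress $u^* x$
to the subspace on which $u$ is isometric.  This clearly gives a
unital complete contraction.  That it is a complete isometry follows
from one substitution: {\em apply the column condition to the
normalized row $[\, u_n \;\; x \,]$}.  The details are in Section 2.
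In Section 3 we treat isometries and coisometries, and give an example
explaining why the substitution involves larger matrices.

Several of the ingredients are borrowed.  The norm attaining
representation is the Hilbert space ultrapower, essentially as in
Berberian's paper \cite{Ber}.  The map $x \mapsto u^* x$ is used in
\cite{BN}, inside the ternary envelope, and our inequality
\eqref{est} is a version for vectors of the estimate
$\Vert [\, u \;\; x \,] \Vert^2 \leq 1 + \Vert u^* x \Vert$ found
there.  The subspace to which we compress is the initial space of the
partial isometry $\lim_k u (u^* u)^k$ (strong limit), an object
familiar from the study of faces of unit balls (see e.g.\ \cite{ER}).
What appears to be new is the substitution above, and the observation
that it allows this compression to replace the envelope.

Our notation follows \cite{BLM}.  An operator space is a closed
subspace $X$ of some $B(H)$, considered up to complete isometry; by
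Ruan's theorem \cite{Ru} this agrees with the axiomatic definition.  A
matrix in $M_{m,n}(X)$ is normed as an operator from $H^n$ to $H^m$.
Adding rows or columns of zeros does not change this norm, so complete
isometries preserve the norms of rectangular matrices too.  For a
linear map $T$ and a matrix $x = [x_{ij}]$ we write
$T(x) = [T(x_{ij})]$.  We assume throughout that $X \neq (0)$; for the
zero space all the conditions are vacuous, and one takes the zero
Hilbert space.

\section{Characterization of unital spaces}

The following fact is standard, but we include its proof.

\begin{lemma} \label{attain}
Any operator space $X$ may be embedded completely isometrically in
some $B(H)$ in such a way that for all $m, n \in \Ndb$ and
$a \in M_{m,n}(X)$, there is a unit vector $\zeta \in H^n$ with
$\Vert a \zeta \Vert = \Vert a \Vert$.
\end{lemma}

\begin{proof}
Suppose that $X \subset B(H_0)$, and fix a free ultrafilter
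$\mathcal{U}$ on $\Ndb$.  Give the space of bounded sequences in $H_0$
the semi-inner product
$\lim_{\mathcal{U}} \langle \xi_k , \eta_k \rangle$, divide by the
null vectors, and complete, to obtain a Hilbert space $H$.  For
$x \in X$ let $\pi(x)$ act on sequences by
$(\xi_k) \mapsto (x \xi_k)$.  A bounded sequence $(\zeta_k)$ in
$H_0^n$ determines a vector $\zeta \in H^n$, such vectors are dense,
and for $a \in M_{m,n}(X)$ we have
$$\Vert \pi(a) \zeta \Vert = \lim_{\mathcal{U}} \Vert a \zeta_k \Vert
\leq \Vert a \Vert \, \lim_{\mathcal{U}} \Vert \zeta_k \Vert
= \Vert a \Vert \, \Vert \zeta \Vert .$$
So $\pi : X \to B(H)$ is a well defined complete contraction.  If we
choose unit vectors $\zeta_k$ with
$\Vert a \zeta_k \Vert \to \Vert a \Vert$, then
$\Vert \zeta \Vert = 1$ and
$\Vert \pi(a) \zeta \Vert = \Vert a \Vert$.  Thus $\pi$ is a complete
isometry, and $\pi(a)$ attains its norm.
\end{proof}

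\begin{proof}[Proof of Theorem {\rm \ref{main}}]
Necessity follows from the $C^*$-identity, since
$\Vert I + x x^* \Vert = \Vert I + x^* x \Vert = 1 + \Vert x \Vert^2$
for every Hilbert space operator $x$.

Suppose that the row and column conditions hold.  Then $u \neq 0$, and
taking $x = u / \Vert u \Vert$ in either condition gives
$\Vert u \Vert^2 + 1 = 2$.  So $\Vert u \Vert = 1$.  Represent
$X \subset B(H)$ as in Lemma \ref{attain}.  Since $I - u^* u \geq 0$,
$$K = \{ \xi \in H : \Vert u \xi \Vert = \Vert \xi \Vert \}
= \ker (I - u^* u)$$
is a closed subspace of $H$.  Let $P$ be the orthogonal projection
onto $K$, and define
$$T : X \to B(K) , \qquad T(x) = P u^* x |_K .$$
Then $T$ is a complete contraction and $T(u) = I_K$.  It remains to
show that $\Vert T(x) \Vert \geq 1$ if $x \in M_n(X)$ has norm $1$.

By the row condition, the matrix
$$y = \frac{1}{\sqrt{2}}
\begin{bmatrix} u_n & x \\ 0 & 0 \end{bmatrix} \in M_{2n}(X)$$
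has norm $1$.  By the column condition, the column with entries
$u_{2n}$ and $y$ has norm $\sqrt{2}$.  This norm is attained, so there
is a unit vector $\zeta = (\xi, \eta) \in H^n \oplus H^n$ with
$$\Vert u_{2n} \zeta \Vert^2 + \Vert y \zeta \Vert^2 = 2 .$$
Neither term exceeds $1$, so both equal $1$.  As $u$ is a contraction,
$\Vert u_{2n} \zeta \Vert = 1$ forces each coordinate of $\zeta$ to
lie in $K$.  Hence $\xi, \eta \in K^n$, and
$\langle x \eta , u_n \xi \rangle = \langle T(x) \eta , \xi \rangle$.
Now $\Vert y \zeta \Vert = 1$ gives
\begin{equation} \label{est}
2 = \Vert u_n \xi + x \eta \Vert^2
\leq \Vert \xi \Vert^2 + \Vert \eta \Vert^2
+ 2 \, {\rm Re} \, \langle T(x) \eta , \xi \rangle
\leq 1 + \Vert T(x) \Vert ,
\end{equation}
because $2 \Vert \xi \Vert \Vert \eta \Vert \leq
\Vert \xi \Vert^2 + \Vert \eta \Vert^2 = 1$.  Thus
$\Vert T(x) \Vert \geq 1$.
\end{proof}

{\bf Remarks.} \ 1) \ Complex scalars played no role above, so the
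same words prove the theorem for real operator spaces.  This is the
equivalence of (1) and (2) in \cite[Theorem 2.2]{B}.

\smallskip

2) \ If $X$ is given as a space of $d \times d$ scalar matrices, then
Lemma \ref{attain} is not needed.  The proof is then linear algebra,
and embeds $X$ unitally in $M_k$, where $k \leq d$ is the multiplicity
of $1$ as a singular value of $u$.  In general one cannot use an
arbitrary representation: if $u$ is multiplication by the variable on
$L^2[0,1]$, then $(\Cdb u, u)$ is a unital operator space, but
$\ker (I - u^* u) = (0)$.

\section{Isometries and coisometries}

As in \cite{BN}, we call $u$ an {\em isometry} (resp.\ a {\em
coisometry}) {\em in} $X$ if some linear complete isometry of $X$ into
a space $B(K,H)$ takes $u$ to an isometry (resp.\ a coisometry).  The
one-sided assertions of \cite[Theorem 2.3]{BN} follow by the method of
Section 2, and need no substitution.

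\begin{theorem}[Blecher--Neal] \label{onesided}
An element $u$ of an operator space $X$ is an isometry (resp.\ a
coisometry) in $X$ if and only if it satisfies the column (resp.\ row)
condition.  In this case the column (resp.\ row) with entries $u_n$
and $x$ has norm $\sqrt{1 + \Vert x \Vert^2}$, for all $n \in \Ndb$
and $x \in M_n(X)$.
\end{theorem}

\begin{proof}
Necessity, and the last assertion, follow from the $C^*$-identity as
before.  Suppose that the column condition holds.  We saw that this
gives $\Vert u \Vert = 1$.  Take $H$ and $K$ as in the last proof, and
define $S : X \to B(K,H)$ by $S(x) = x|_K$.  This is a complete
contraction, and $S(u)$ is an isometry.  If $x \in M_n(X)$ has norm
$1$, then there is a unit vector $\zeta \in H^n$ with
$\Vert u_n \zeta \Vert^2 + \Vert x \zeta \Vert^2 = 2$.  Both terms
equal $1$, so that $\zeta \in K^n$ and
$\Vert S(x) \zeta \Vert = 1$.  Hence $S$ is a complete isometry.

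If instead the row condition holds, and $X \subset B(H)$, then $u^*$
satisfies the column condition in the operator space
$\{ x^* : x \in X \}$.  Let $S$ be the map just constructed for this
space.  Then $x \mapsto S(x^*)^*$ is a linear complete isometry on $X$
taking $u$ to a coisometry.
\end{proof}

In the last proof, the hypothesis on $M_n(X)$ made $S$ isometric on
$M_n(X)$ for the same $n$.  In Section 2 we also used $M_{2n}(X)$.
Some such increase in size cannot be avoided, as the intersection of
the two dimensional row and column spaces shows.

\begin{example}
Let $X \subset M_2 \oplus M_2$ consist of the elements
$$x(a,b) = \begin{bmatrix} a & b \\ 0 & 0 \end{bmatrix} \oplus
\begin{bmatrix} a & 0 \\ b & 0 \end{bmatrix} , \qquad a, b \in \Cdb ,$$
so that $\Vert x(a,b) \Vert^2 = |a|^2 + |b|^2$.  Put $u = x(1,0)$ and
$w = x(0,1)$.  The row and column conditions hold for $n = 1$.  Indeed
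a row or column of two contractions has norm at most $\sqrt{2}$, and
here this value is reached in the first summand for rows, and in the
second for columns.  However, let $T : X \to B(H)$ be any linear
contraction with $T(u) = I_H$.  For each unit vector $\xi \in H$,
$$| 1 + \lambda \langle T(w) \xi , \xi \rangle | \leq
\Vert u + \lambda w \Vert = \sqrt{1 + |\lambda|^2} ,
\qquad \lambda \in \Cdb .$$
Comparing first order terms as $\lambda \to 0$ gives
$\langle T(w) \xi , \xi \rangle = 0$.  Thus $T(w) = 0$, and $T$ is not
an isometry.
\end{example}

\end{document}
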